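\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\FF}{\mathscr F}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\td}{tr.deg.}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cores}{cor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title[Curves over semi-global fields]{A direct proof of local-global
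principles for curves over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local-global principles of Harbater, Krashen and
Pirutka for the Galois cohomology of function fields of curves over semi-global
fields. It uses neither patching nor the theorems of Saito--Sato and
Kerz--Saito.
\end{abstract}

\maketitle

\section{Introduction}

A cohomology class over a field is often easier to study over the completions
of that field, and one would like to know that nothing is lost in doing so.
For the Brauer group of a global field $F$, this is the theorem of Albert,
Brauer, Hasse and Noether. Kato \cite{Kato} proved a counterpart in degree
three for the function field of a curve $Y$ over $F$, with the fields $F_v(Y)$
in the role of the completions.

There are parallel results when $F$ is semi-global, that is, the function field
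of a curve over a complete discretely valued field $K$. Let $m$ be prime to the
residue characteristic. For $n\ge2$, the group $H^n(F,\mu_m^{\otimes n-1})$
satisfies a local-global principle for the divisorial valuations $v$ of $F$.
This was proved by patching in \cite{HHK14} in equal characteristic, and was
extended to mixed characteristic by Parimala and Suresh (see
\cite[Section~4]{HKP}) and by Sakagaito \cite{Sak}. Harbater, Krashen and
Pirutka then showed that
\[
H^n(F(Y),\mu_m^{\otimes n-1})\longrightarrow
\prod_v H^n(F_v(Y),\mu_m^{\otimes n-1})
\]
is injective for $n\ge3$, for every regular projective curve $Y$ if $K$ is a
local field \cite[Theorem~5.5]{HKP}, and for every $K$ if $Y$ is the projective
line \cite[Theorem~5.2]{HKP}. We reprove these two theorems in full, as
Theorems~\ref{main} and~\ref{line}. (The variant in \cite{HKP} for valuations
that are trivial on $K$ is not considered here.)

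The difficult case is that of a general curve, where one must show that
unramified classes of degrees three and four vanish on a threefold over
$\OO_K$. In \cite{HKP}, degree three is quoted from Saito and Sato \cite{SS},
who obtain it together with the bijectivity of the cycle map for one-cycles;
see also \cite{CT}, and for other treatments of one-cycles \cite{Bloch} and
\cite{KEW}. Degree four is quoted from the proof of Kato's conjecture by Kerz
and Saito \cite{KS}.

We deduce both degrees from one observation (Lemma~\ref{extend}): with
coefficients $\Q_\ell/\Z_\ell(2)$, an unramified class of degree three extends
across any regular divisor whose Picard group is finite. In degree three we
apply this to affine open subsets of projective spaces, which arise as
exceptional divisors. In degree four we apply it to affine curves on the
boundary surfaces. In both cases the given class extends to the complement of a
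general hyperplane section, where the cohomology group is zero. Thus we need no
Kato homology or pullback maps for it, no cycle map or blowup formula, and no
Bertini theorem with a prescribed base locus. The general theorems that we do
use are recalled in Section~\ref{facts}; they underlie the earlier proof as
well.

Several of the other steps are borrowed, and we include their proofs.
Proposition~\ref{vanish} is a case of \cite[Theorem~3.2]{SS} and of its
analogue over finite fields \cite{JS}. Moving a one-cycle off the closed fiber
and resolving it by blowing up points are also steps in \cite{SS}. The strategy
in degree four, of adding an ample divisor to the boundary and taking
successive residues, is that of Jannsen \cite{Jan} and Jannsen--Saito
\cite{JS}. The reduction to unramified classes and the use of the Faddeev
sequence follow \cite{Kato} and \cite{HKP}. In Proposition~\ref{sgf}, the local
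step is Sakagaito's \cite{Sak}, and patching is replaced by proper base change,
whose use for relative curves goes back to \cite{Gr} and \cite{Kato}.

Section~\ref{setup} fixes notation. Section~\ref{curves} treats semi-global
fields themselves and shows that locally trivial classes on curves over them
are unramified. Section~\ref{threefolds} contains the geometric lemmas, and the
theorems are proved in Section~\ref{results}.

\section{Definitions and Basic Facts}\label{setup}

Throughout, $K$ is a complete discretely valued field with valuation ring
$\OO_K$, uniformizer $\varpi$ and residue field $k$, and $m>1$ is an integer
invertible in $k$.

\subsection{Models and valuations}

A \emph{model} of a finitely generated extension $M$ of $K$ is an integral,
flat, projective $\OO_K$-scheme with function field $M$. A discrete valuation
on $M$ is \emph{divisorial} if it is given by a codimension one point of a
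normal model. We write $\Omega_M$ for the set of these valuations.

\begin{lemma}\label{val}
Let $M/M_0$ be an extension of finitely generated fields over $K$. Let $w$ be a
discrete valuation on $M$ whose restriction $v$ to $M_0$ is nontrivial. If $w$
is divisorial, then so is $v$, and $\td(\kappa(w)/\kappa(v))=\td(M/M_0)$.
If $M/M_0$ is finite and $v$ is divisorial, then so is $w$.
\end{lemma}

\begin{proof}
We recall Zariski's criterion. For a field $\kappa$ over $\OO_K$, put
$\delta(\kappa)=\td(\kappa/k)$ if $\varpi=0$ in $\kappa$, and
$\delta(\kappa)=1+\td(\kappa/K)$ otherwise. The closure of a point $x$ of a
model has dimension $\delta(\kappa(x))$. Suppose that $w\ge0$ on $\OO_K$.
Any finite set of elements of $\OO_w$ defines morphisms to $\PP^1$ on some
normal model, and their residues then lie in the residue field of the center of
$w$. This center is not the generic point. So $\delta(\kappa(w))\le\td(M/K)$,
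with equality exactly when $w$ is divisorial. The same holds for $v$, and the
lemma follows from the inequality $\td(\kappa(w)/\kappa(v))\le\td(M/M_0)$.
\end{proof}

By a \emph{semi-global field} we mean any finitely generated extension $F/K$ of
transcendence degree one. It has a regular model \cite{Lip}. For
$v\in\Omega_F$, let $F_v$ be the completion. Since $\OO_v$ is excellent,
$F_v/F$ is separable, and for every finite extension $L/F$ we have
\begin{equation}\label{product}
L\otimes_FF_v=\prod_{u\mid v}L_u .
\end{equation}

\begin{notation}
Cohomology is \'etale, and $H^n(-)$ stands for $H^n(-,\mu_m^{\otimes n-1})$.
If $E$ is the function field of a regular projective curve $Y$ over $F$, then
$E_v$ is the function field of $Y_{F_v}$ (or the product of the function fields
of its components). We put
\[
\Sha^n(F)=\ker\Bigl[H^n(F)\to\prod_{v\in\Omega_F}H^n(F_v)\Bigr],\qquad
\Sha^n_F(E)=\ker\Bigl[H^n(E)\to\prod_{v\in\Omega_F}H^n(E_v)\Bigr].
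\]
A class over $M$ is \emph{unramified} if its residue at each $w\in\Omega_M$ is
zero. By Lemma~\ref{val}, it then stays unramified over every finite extension
of $M$.
\end{notation}

\subsection{General theorems}\label{facts}

The schemes below are noetherian and lie over $\OO_K$.

\smallskip\noindent\emph{Purity} \cite[Theorem~2.1.1]{Fuj}.
For a closed immersion $i\colon Z\to V$ of regular schemes, of pure codimension
$c$, the cycle class gives an isomorphism
$\Z/m\simeq Ri^!\mu_m^{\otimes c}[2c]$. For a regular divisor $D$ this yields
the exact Gysin sequence
\begin{equation}\label{gysin}
H^n(V)\to H^n(V\sm D)\xrightarrow{\ \partial\ }H^{n-1}(D),
\end{equation}
and $\partial$ induces the residue maps at the generic points of $D$, up to
sign.

\smallskip\noindent\emph{Localization.}
Let $z$ be a generic point of a closed subset $Z\subset V$. If a class in
$H^n(V\sm Z)$ has zero boundary in
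$H^{n+1}_z(\Spec\OO_{V,z},\mu_m^{\otimes n-1})$, then it extends to the union
of $V\sm Z$ and a neighborhood of $z$. This follows from the localization
sequence by passing to the limit. In particular, if $V$ is regular and
integral, a class over its function field with no residues on $V$ extends to
the complement of a closed subset of codimension at least two.

\smallskip\noindent\emph{Proper base change} \cite[XII, 5.5]{SGA4}.
For a proper scheme over a henselian local ring $A$, restriction to the closed
fiber preserves the cohomology of bounded below complexes of torsion sheaves.
In particular $H^n(A)=H^n(\kappa)$, where $\kappa$ is the residue field. We
also use the standard fact that, for a henselian discrete valuation ring $A$
with fraction field $L$, the map $H^n(A)\to H^n(L)$ is injective and $H^n(L)$
is unchanged by completing $L$.

\smallskip\noindent\emph{Affine vanishing and weights}
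\cite[XIV, 3.2]{SGA4}, \cite{Del}.
Torsion sheaves on an affine variety over an algebraically closed field have no
cohomology above its dimension. If $S$ is smooth and projective over
$\mathbb F_q$ and $\ell\nmid q$, then $H^b(\bar S,\Q_\ell)$ has weight $b$:
the eigenvalues of the geometric Frobenius have absolute value $q^{b/2}$.

\smallskip\noindent\emph{Symbols} \cite{Voe}.
For a field $L$ in which $m$ is invertible, $H^r(L,\mu_m^{\otimes r})$ is
generated by the symbols $(a_1)\cdots(a_r)$ with $a_i\in L^\times$.

\smallskip\noindent\emph{Alterations} (Gabber \cite[Theorem~2.4]{IT}; for this
form see \cite[Theorem~1.2.5]{Tem}).
Let $Z$ be a proper closed subset of a model of $M$, and let $\ell$ be a prime
invertible in $k$. Then some finite extension of $M$ of degree prime to $\ell$
has a regular model, dominating the given one, on which the preimage of $Z$ is
the support of a simple normal crossings divisor.

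\section{Semi-global fields and curves over them}\label{curves}

Let $\X$ be a regular model of a semi-global field $F$, with reduced closed
fiber $X$. For $x\in X$, let $A_x$ be the henselization of $\OO_{\X,x}$, and
let $F_x=A_x\otimes_{\OO_{\X,x}}F$ be its fraction field. A \emph{branch} at a
closed point $P$ is a height one prime $\wp$ of $A_P$ that contains $\varpi$;
we write $F_\wp$ for the henselization of $F_P$ at $\wp$. Choose a nonempty
finite set of closed points containing all those with more than one branch.
The \emph{reduction graph} $\Gamma$ has these points and the components of $X$
as vertices, and the branches at these points as edges. It is connected.
The last assertion below, which is known from \cite{HHK15}, is needed only for
parts (a) and (b) of Theorem~\ref{line}.

\begin{prop}\label{sgf}
We have $\Sha^n(F)=0$ for $n\ge2$, and $\Sha^1(F)\simeq H^1(\Gamma,\Z/m)$.
\end{prop}

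\begin{proof}
We first show that $\Sha^n(F)$ consists of the classes that vanish over $F_x$
for all $x\in X$. Let $\alpha\in\Sha^n(F)$. For a generic point $x$ of $X$, the
class vanishes over $F_x$ because it does so over the completion. For a closed
point $P$, put $A=A_P$ and take a regular parameter $\pi\in\OO_{\X,P}$.
Having no residues, $\alpha$ extends to the complement of finitely many closed
points of $\X$, and so gives a class in $H^n(A[1/\pi])$. Its boundary in
$H^{n-1}(A/\pi)$ is zero at the generic point, and hence is zero, since $A/\pi$
is a henselian discrete valuation ring. By~\eqref{gysin} the class comes from
some $\beta\in H^n(A)$. Now $\beta$ vanishes over the $\pi$-adic completion of
$F_P$, hence over the valuation ring of that field, hence over its residue
field $\kappa(\pi)$. As $H^n(A)=H^n(A/\pi)$ injects into $H^n(\kappa(\pi))$,
we get $\beta=0$.

Conversely, each $F_v$ contains some $F_x$. If the center $y$ of $v$ lies on
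$X$, then $\OO_{\X,y}\to\widehat\OO_v$ extends to $A_y$. Otherwise the closure
of $y$ is finite over $\OO_K$, so it is henselian local, with closed point $P$
say. Then $\OO_{\X,P}\to\kappa(y)$ extends to $A_P$, and this lifts to
$A_P\to\widehat\OO_v$ by Hensel's lemma.

Now put $\mu=\mu_m^{\otimes n-1}$ and $\FF=(Rj_*\mu)|_X$, where
$j\colon\Spec F\to\X$. By proper base change, $H^*(X,\FF)=H^*(F,\mu)$.
Likewise, the cohomology of $\FF$ on the henselization of $X$ at $x$ is
$H^*(F_x,\mu)$, and on a branch $\wp$ it is $H^*(F_\wp,\mu)$. So the
localization sequences for $X$ and for its henselization at $P$ read
\begin{gather*}
\bigoplus_\eta H^{n-1}(F_\eta,\mu)\to\bigoplus_PH^n_P(X,\FF)\to H^n(F)
 \to\bigoplus_\eta H^n(F_\eta),\\
H^{n-1}(F_P,\mu)\xrightarrow{\ r_P\ }\bigoplus_{\wp\text{ at }P}
 H^{n-1}(F_\wp,\mu)\to H^n_P(X,\FF)\to H^n(F_P),
\end{gather*}
where $\eta$ and $P$ run over the generic and the closed points of $X$.
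A class supported at one closed point vanishes on the henselization at any
other. Therefore
\[
\Sha^n(F)\simeq\operatorname{coker}\Bigl[\bigoplus_\eta H^{n-1}(F_\eta,\mu)
\to\bigoplus_P\operatorname{coker}r_P\Bigr].
\]
For $n=1$ the right side is $H^1(\Gamma,\Z/m)$. For $n\ge2$ each $r_P$ is
surjective. Indeed, $H^{n-1}(F_\wp,\mu)$ is generated by symbols
$(a_1)\cdots(a_{n-1})$, and weak approximation provides $b_i\in F_P^\times$
that agree, modulo $m$-th powers, with $a_i$ at $\wp$ and with $1$ at the other
branches.
\end{proof}

\begin{prop}\label{unram}
Let $E$ be the function field of a regular projective curve $Y$ over $F$, and
let $\alpha\in\Sha^n_F(E)$ with $n\ge1$. Then
$\partial_y\alpha\in\Sha^{n-1}(\kappa(y))$ for every closed point $y\in Y$.
If $n\ge3$, then $\alpha$ is unramified.
\end{prop}

\begin{proof}
Put $L=\kappa(y)$, and let $u\in\Omega_L$. Its restriction $v$ lies in
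$\Omega_F$, by Lemma~\ref{val}. By~\eqref{product}, there is a point $y'$ of
$Y_{F_v}$ over $y$ with residue field $L_u$ and ramification index one. So the
image of $\partial_y\alpha$ over $L_u$ is $\partial_{y'}(\alpha_{E_v})=0$.

Now let $n\ge3$ and $w\in\Omega_E$. If $w$ is trivial on $F$, it is given by a
closed point of $Y$, and the residue is zero by Proposition~\ref{sgf}.
Otherwise $w$ restricts to some $v\in\Omega_F$, and some $t\in\OO_w$ has
residue transcendental over $\kappa(v)$, by Lemma~\ref{val}. In the completion
$\widehat E$ of $E$ at $w$, the element $t$ is then transcendental over $F_v$.
So $\Spec\widehat E$ maps to a generic point of $Y_{F_v}$. Hence $\alpha$
vanishes over $\widehat E$, and its residue at $w$ is zero.
\end{proof}

\section{Threefolds over the integers of a local field}\label{threefolds}

In this section $k$ is finite and $\ell$ is a prime invertible in $k$. We write
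\[
H^n_\infty(-)=H^n(-,\Q_\ell/\Z_\ell(n-1))
=\varinjlim_sH^n(-,\mu_{\ell^s}^{\otimes n-1}).
\]
For an ordered list of divisors $D_1,\dots,D_r$ on a scheme, we put
$D_i^\circ=D_i\sm\bigcup_{j>i}D_j$. A \emph{good model} is a regular model of
dimension three whose reduced closed fiber has simple normal crossings.

\subsection{Extending unramified classes}

\begin{lemma}\label{extend}
Let $V$ be a regular scheme of finite type over $\OO_K$, and let
$D_1,\dots,D_r$ be regular divisors on $V$, no two with a common component.
Let $\alpha\in H^n_\infty(V\sm\bigcup D_i)$ have zero residue at the generic
points of all the $D_i$. Then $\alpha$ extends to $V$ in each of the following
cases.
\begin{enumerate}
\item[(a)] For all $i$, every generically zero class in
$H^{n-1}_\infty(D_i^\circ)$ is zero.
\item[(b)] We have $n=3$, and $\Pic(D_i^\circ)$ is finite for all $i$.
\end{enumerate}
\end{lemma}

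\begin{proof}
(a) Put $V_i=V\sm\bigcup_{j>i}D_j$, so that $V_{i-1}=V_i\sm D_i^\circ$ and
$V_r=V$. Suppose that $\alpha$ has been extended to $V_{i-1}$. Its boundary in
$H^{n-1}_\infty(D_i^\circ)$ is generically zero, and hence zero.
By~\eqref{gysin} it extends to $V_i$.

(b) The Kummer sequence gives an exact sequence
\[
0\to\Pic(D_i^\circ)\otimes\Q_\ell/\Z_\ell\to H^2_\infty(D_i^\circ)
\to\Br(D_i^\circ).
\]
The first group is zero, and the Brauer group of a regular scheme injects into
that of its generic points. So (a) applies.
\end{proof}

The next two lemmas will put an unramified class of degree three in the
situation of (b).

\begin{lemma}\label{move}
Let $\Y$ be a good model of a field $E$. Every unramified class
$\alpha\in H^3_\infty(E)$ extends to $\Y\sm Z$ for some closed subset $Z$ that
is finite over $\OO_K$.
\end{lemma}

\begin{proof}
By localization, $\alpha$ comes from a class
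$\beta\in H^3(\Y\sm Z,\mu_{\ell^s}^{\otimes2})$, for some $s$ and some closed
$Z$ of dimension at most one. Call a curve \emph{vertical} if it lies in the
closed fiber. It suffices to remove the vertical curves from $Z$ one at a time.
Let $z$ be the generic point of one of them.

Let $a,b$ generate the maximal ideal of $\OO_{\Y,z}$. The elements $a+b^i$,
$i\ge1$, generate distinct prime ideals, so one of them does not divide
$\varpi$. It defines an integral divisor $T\subset\Y$ that is flat over $\OO_K$
and regular at $z$. The point $z$ is one of the finitely many generic points of
the closed fiber of $T$. By the Chinese remainder theorem, there is a rational
function $g$ on $T$ that is a uniformizer at $z$ and a unit at the others. Let
$Z'\subset T$ be the closed set where $g$ is not a unit. It has dimension one,
and its only vertical curve is the closure of $z$.

The cup product of the class of $T$ in $H^2_T(\Y,\mu_{\ell^s})$ with
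$(g)\in H^1(T\sm Z',\mu_{\ell^s})$ gives a class
$\gamma\in H^3(\Y\sm Z',\mu_{\ell^s}^{\otimes2})$. It is supported on $T$, and
so is zero over $E$. Since $T$ is regular at $z$, purity gives
\[
H^4_z(\Spec\OO_{\Y,z},\mu_{\ell^s}^{\otimes2})\simeq
H^2_z(\Spec\OO_{T,z},\mu_{\ell^s})\simeq\Z/\ell^s,
\]
and the boundary of $\gamma$ in this group is
$\pm\operatorname{ord}_z(g)=\pm1$. So for a suitable integer $c$, the class
$\beta-c\gamma$ on $\Y\sm(Z\cup Z')$ has zero boundary at $z$, and extends
across $z$. This extension of $\alpha$ is defined outside a closed set of
dimension at most one with fewer vertical curves than $Z$.
\end{proof}

\begin{lemma}\label{blowup}
Let $\Y$ be a good model and let $Z\subset\Y$ be closed and finite over
$\OO_K$. There is a birational morphism of good models $\Y'\to\Y$, and there
are distinct regular prime divisors $D_1,\dots,D_r$ on $\Y'$ whose union
contains the preimage of $Z$, such that each $D_i^\circ$ is an open subscheme
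of $\PP^2$ over a field or of $\PP^1$ over a discrete valuation ring.
\end{lemma}

\begin{proof}
The blowup of a good model at a closed point is a good model, and the
exceptional divisor is a projective plane. Blow up the isolated points of $Z$.
Each remaining component of $Z$ is the spectrum of a complete local domain of
dimension one. Repeatedly blowing up the closed points of these curves makes
their strict transforms regular and disjoint; this is the usual resolution of
embedded curves (see \cite[Appendix~A]{SS}).

Let $C$ be one of the resulting curves. Blowing up its closed point lowers by
one its intersection number with each component of the closed fiber through
that point, and its intersection number with the new component is one. So we
may assume that each $C$ meets just one component of the reduced closed fiber,
and does so transversally. Finally blow up each $C$. By transversality the
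result $\Y'$ is a good model, and the new exceptional divisors are the
$\PP^1_C$.

Let $D_1,\dots,D_r$ be the strict transforms of all the exceptional divisors,
in order of creation. Each is a component of the closed fiber or one of the
$\PP^1_C$, and so is regular. Their union contains the preimage of $Z$.
A blowup is an open immersion away from its exceptional divisor, so $D_i^\circ$
is an open subscheme of the exceptional divisor of the $i$-th blowup.
\end{proof}

\subsection{The complement of a hyperplane section}\label{hyper}

Let $\Y\subset\PP^N_{\OO_K}$ be a good model, and let $D$ be a simple normal
crossings divisor whose support contains the closed fiber. Consider the
intersections of components of $D$ in which at least one of the components lies
in the closed fiber. These are smooth and projective over $k$. Call a
hyperplane section $H$ of $\Y$ \emph{transversal to $D$} if it meets each of
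them transversally, and in particular misses those of dimension zero. Then
$H+D$ has simple normal crossings. Indeed, this can be checked at closed
points, and at such a point an equation of $H$ is a regular parameter on the
intersection of all the components of $D$ through the point.

By the classical Bertini theorem, the hyperplanes over $\bar k$ with this
property contain a dense open subset of the dual projective space. That subset
has a point over every large enough finite extension of $k$, and any lift of
such a point will do. So a transversal $H$ exists after replacing $K$ by its
unramified extension of a large prime degree. Such a base change is finite
\'etale, keeps any given finite set of integral schemes integral, and is
injective on $H^n_\infty$ by restriction and corestriction. We will make it
without further comment.

\begin{prop}\label{vanish}
Let $H$ be transversal to $D$, and let $W$ be either $\Y$ or a component of
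$D$. Then $H^n_\infty(W\sm H)=0$ for all $n\ge3$.
\end{prop}

\begin{proof}
Let $S$ be the reduced closed fiber of $W$, with components $S_i$. The
intersections $S_I=\bigcap_{i\in I}S_i$ are smooth, projective and transversal
to $H$. With $\Lambda=\Z/\ell^s$, there is a finite resolution
\begin{equation}\label{MV}
0\to\Lambda_S\to\bigoplus_{|I|=1}\Lambda_{S_I}\to
\bigoplus_{|I|=2}\Lambda_{S_I}\to\cdots.
\end{equation}
Let $j\colon W\sm H\to W$ be the inclusion. For a sheaf $G$ of
$\Lambda$-modules on $W$, consider the natural map
$G\otimes^L_\Lambda Rj_*\Lambda\to Rj_*j^*G$. It is an isomorphism for
$G=\Lambda_{S_I}$. Indeed, by purity the only cohomology sheaves on either side
are $\Lambda_{S_I}$ in degree zero and $\Lambda_{S_I\cap H}(-1)$ in degree one,
the latter given by the Kummer class of a local equation of $H$.
By~\eqref{MV}, the map is an isomorphism for $G=\Lambda_S$. That is,
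$Rj_*\Lambda$ commutes with restriction to $S$. Proper base change now gives
$H^n_\infty(W\sm H)=H^n_\infty(U)$, where $U=S\sm H$.

The scheme $U$ is affine of dimension at most two, and $\cd k=1$. So
$H^n_\infty(U)=0$ for $n\ge4$, and $H^3_\infty(U)$ is the group of Frobenius
coinvariants of $H^2(\bar U,\Q_\ell/\Z_\ell(2))$. The latter is a quotient of
$H^2(\bar U,\Q_\ell(2))$, because $H^3(\bar U,\Z_\ell)=0$. By the Gysin
sequence, $H^b(\bar S_I\sm\bar H,\Q_\ell)$ has weights at most $b+1$. So
by~\eqref{MV}, the weights of $H^2(\bar U,\Q_\ell)$ are at most three, and
those of $H^2(\bar U,\Q_\ell(2))$ are negative. Thus $1$ is not an eigenvalue
of Frobenius on this space, and the coinvariants are zero.
\end{proof}

\section{The Local-Global Principles}\label{results}

\subsection{The projective line}

Here the residue field $k$ is arbitrary.

\begin{thm}\label{line}
Let $F$ be a semi-global field over $K$, and let $E=F(t)$.
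\begin{enumerate}
\item[(a)] The group $\Sha^1_F(E)$ vanishes exactly when the reduction graph of
a regular model of $F$ is a tree.
\item[(b)] The group $\Sha^2_F(E)$ is nonzero.
\item[(c)] The group $\Sha^n_F(E)$ vanishes for all $n\ge3$.
\end{enumerate}
\end{thm}

\begin{proof}
By the Faddeev sequence \cite[Theorem~6.9.1]{GS}, for any field $L\supseteq K$
the group $H^n(L)$ maps isomorphically onto the group of classes in $H^n(L(t))$
with no residues on $\PP^1_L$. If $n=1$ or $n\ge3$, then $\Sha^{n-1}$ of every
semi-global field is zero, trivially in the first case and by
Proposition~\ref{sgf} in the second. So Proposition~\ref{unram} and the Faddeev
sequences for $F$ and the $F_v$ give $\Sha^n_F(E)=\Sha^n(F)$. Parts (a) and (c)
now follow from Proposition~\ref{sgf}.

For (b), choose $x\in F$ transcendental over $K$. Let $L_0/K(x)$ be the
separable extension given by $y^2+xy=x^3+\varpi$, and let $L=F(\theta)$ be a
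compositum of $F$ and $L_0$ over $K(x)$. The projective cubic with this
equation is a regular model of $L_0$. Its closed fiber is irreducible with a
split node, so its reduction graph has a loop. Take a prime $\ell\mid m$ and a
power $\ell^s>[L:L_0]$. By Proposition~\ref{sgf}, $L_0$ has a Galois character
of order $\ell^s$ that is trivial at all divisorial valuations. Its restriction
to $L$ is nonzero, so some multiple $\chi$ of the restriction has order $\ell$.
By Lemma~\ref{val}, $\chi\in\Sha^1(L)$. The class
$\cores_{L(t)/F(t)}\bigl(\chi\cdot(t-\theta)\bigr)\in H^2(E)$ has residue
$\pm\chi\ne0$ at the closed point defined by $\theta$, and by~\eqref{product}
it vanishes over every $F_v(t)$.
\end{proof}

\subsection{Arbitrary curves}

\begin{prop}\label{nr}
Suppose that $k$ is finite, and let $\ell$ be a prime invertible in $k$. Let
$E/K$ be finitely generated of transcendence degree two. For $n\ge3$, every
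unramified class $\alpha\in H^n_\infty(E)$ is zero.
\end{prop}

\begin{proof}
Since $\cd_\ell E\le4$, we may assume that $n$ is $3$ or $4$. The class
$\alpha$ extends to a dense open subset of the generic fiber of a model.
Extensions of $E$ of degree prime to $\ell$ are injective on $H^n_\infty$ and
keep $\alpha$ unramified. So after an alteration we may assume that $\alpha$
extends to $\Y\sm D$, where $\Y$ is a good model of $E$ and $D$ is a simple
normal crossings divisor whose support contains the closed fiber.

\smallskip\noindent\emph{The case $n=3$.}
By Lemmas~\ref{move} and~\ref{blowup}, $\alpha$ extends to
$\Y'\sm\bigcup D_i$, with $\Y'$ and the $D_i$ as in Lemma~\ref{blowup}. Choose
$H$ transversal to the reduced closed fiber of $\Y'$, and put $V=\Y'\sm H$.
Each $D_i^\circ\cap V$ is affine, being the complement of a Cartier divisor in
a closed subscheme of the affine scheme $V$. It is also open in $\PP^d_R$,
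where $d\ge1$ and $R$ is a field or a discrete valuation ring. Its generic
fiber over $R$ is affine, and so omits a hypersurface, of degree $e>0$ say.
Hence $\Pic(D_i^\circ\cap V)$ is a quotient of $\Z/e$. By
Lemma~\ref{extend}(b), $\alpha$ extends to $V$. But $H^3_\infty(V)=0$ by
Proposition~\ref{vanish}.

\smallskip\noindent\emph{The case $n=4$.}
Choose $H$ transversal to $D$, put $V=\Y\sm H$, and let $D_1,\dots,D_r$ now be
the components of $D\cap V$. By Proposition~\ref{vanish},
\[
H^4_\infty(V)=0\qquad\text{and}\qquad H^3_\infty(D_i)=0 .
\]
So by Lemma~\ref{extend}(a), it suffices to show that every generically zero
class $\rho\in H^3_\infty(D_i^\circ)$ extends to $D_i$. Here $D_i^\circ$ is the
complement in $D_i$ of the regular divisors $D_i\cap D_j$, $j>i$, no two of
which have a common component. Each of their components is a smooth affine
curve over a finite field or the spectrum of a discrete valuation ring, so all
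their open subschemes have finite Picard group. The residues of $\rho$ vanish,
since $\rho$ is generically zero. Hence $\rho$ extends to $D_i$ by
Lemma~\ref{extend}(b).
\end{proof}

\begin{thm}\label{main}
Let $F$ be a semi-global field over a non-archimedean local field $K$, and let
$m$ be prime to the residue characteristic of $K$. If $E$ is the function field
of a regular projective curve over $F$, then $\Sha^n_F(E)=0$ for all $n\ge3$.
\end{thm}

\begin{proof}
We may assume that $m=\ell^s$ is a prime power. For every $r\ge1$, the map
\[
H^{n-1}(E,\mu_{\ell^{s+r}}^{\otimes n-1})\to
H^{n-1}(E,\mu_{\ell^r}^{\otimes n-1})
\]
is surjective, because its target is generated by symbols. By the long exact
cohomology sequence, $H^n(E)\to H^n_\infty(E)$ is therefore injective. A class
in $\Sha^n_F(E)$ is unramified by Proposition~\ref{unram}, so its image in
$H^n_\infty(E)$ is zero by Proposition~\ref{nr}.
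\end{proof}

\begin{rem}
The purpose of Lemma~\ref{move} is to make every center of blowup a local
scheme. Each exceptional divisor then has Picard group $\Z$, which becomes
finite once a hypersurface is removed. The exceptional divisor over a vertical
curve would have Picard rank two, and one hyperplane section would not suffice.
\end{rem}

\begin{thebibliography}{HHK15}

\bibitem[Blo16]{Bloch}
S.~Bloch, Appendix to H.~Esnault and O.~Wittenberg, \emph{On the cycle class map
for zero-cycles over local fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49}
(2016), 483--520.

\bibitem[CT11]{CT}
J.-L.~Colliot-Th\'el\`ene, \emph{Groupe de Chow des z\'ero-cycles sur les
vari\'et\'es $p$-adiques}, S\'eminaire Bourbaki, exp.~1012, Ast\'erisque
\textbf{339} (2011).

\bibitem[Del74]{Del}
P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43}
(1974), 273--307.

\bibitem[Fuj02]{Fuj}
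K.~Fujiwara, \emph{A proof of the absolute purity conjecture (after Gabber)},
Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. \textbf{36} (2002),
153--183.

\bibitem[GS06]{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology},
Cambridge University Press, 2006.

\bibitem[Gro68]{Gr}
A.~Grothendieck, \emph{Le groupe de Brauer III}, Dix expos\'es sur la
cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem[HHK14]{HHK14}
D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Local-global principles for
Galois cohomology}, Comment. Math. Helv. \textbf{89} (2014), 215--253.

\bibitem[HHK15]{HHK15}
D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Local-global principles for
torsors over arithmetic curves}, Amer. J. Math. \textbf{137} (2015),
1559--1612.

\bibitem[HKP21]{HKP}
D.~Harbater, D.~Krashen and A.~Pirutka, \emph{Local-global principles for
curves over semi-global fields}, Bull. Lond. Math. Soc. \textbf{53} (2021),
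177--193. Numbering as in arXiv:2001.05429, version dated July 13, 2020.

\bibitem[IT14]{IT}
L.~Illusie and M.~Temkin, \emph{Expos\'e X. Gabber's modification theorem (log
smooth case)}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[Jan16]{Jan}
U.~Jannsen, \emph{Hasse principles for higher-dimensional fields}, Ann. of
Math. \textbf{183} (2016), 1--71.

\bibitem[JS09]{JS}
U.~Jannsen and S.~Saito, \emph{Kato conjecture and motivic cohomology over
finite fields}, preprint, 2009.

\bibitem[Kat86]{Kato}
K.~Kato, \emph{A Hasse principle for two dimensional global fields}, J. Reine
Angew. Math. \textbf{366} (1986), 142--183.

\bibitem[KEW16]{KEW}
M.~Kerz, H.~Esnault and O.~Wittenberg, \emph{A restriction isomorphism for
cycles of relative dimension zero}, Camb. J. Math. \textbf{4} (2016), 163--196.

\bibitem[KS12]{KS}
M.~Kerz and S.~Saito, \emph{Cohomological Hasse principle and motivic
cohomology for arithmetic schemes}, Publ. Math. IH\'ES \textbf{115} (2012),
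123--183.

\bibitem[Lip78]{Lip}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math.
\textbf{107} (1978), 151--207.

\bibitem[SS10]{SS}
S.~Saito and K.~Sato, \emph{A finiteness theorem for zero-cycles over $p$-adic
fields}, with an appendix by U.~Jannsen, Ann. of Math. \textbf{172} (2010),
1593--1639.

\bibitem[Sak20]{Sak}
M.~Sakagaito, \emph{A note on Gersten's conjecture for \'etale cohomology over
two-dimensional henselian regular local rings}, C. R. Math. \textbf{358}
(2020), 33--39.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et
cohomologie \'etale des sch\'emas}, Tome~3, Lecture Notes in Math.
\textbf{305}, Springer, 1973.

\bibitem[Tem17]{Tem}
M.~Temkin, \emph{Tame distillation and desingularization by $p$-alterations},
Ann. of Math. \textbf{186} (2017), 97--126.

\bibitem[Voe11]{Voe}
V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of
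Math. \textbf{174} (2011), 401--438.

\end{thebibliography}

\end{document}
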